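\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bL}{\Lambda}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Dehn invariant of flexible polyhedra via derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Gaifullin and Ignashchenko that flexions of polyhedra in Euclidean space of dimension $n\ge 3$ preserve the Dehn invariant. Applying derivations of the field~$\C$ to a single polyhedron, we show that the volumes of its $(n-2)$-dimensional faces leave only countably many possibilities for the combinations of dihedral angles that determine the Dehn invariant. Continuity then finishes the proof. No algebraic geometry or complex analysis is used, and the flexion is never differentiated. With Schl\"afli's formula and the implicit function theorem, the same argument gives the corresponding theorem for spheres and Lobachevsky spaces.
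\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $n\ge 3$, and $\X^n$ stands for Euclidean space~$\E^n$, the sphere~$\bS^n$, or Lobachevsky space~$\bL^n$.

A \textit{flexion} of a closed oriented polyhedral hypersurface in~$\X^n$ is a continuous motion in which each face moves as a rigid body. Self-intersections are allowed. Non-trivial flexions in~$\E^3$ were found by Bricard~\cite{Bri97} and, for embedded surfaces, by Connelly~\cite{Con77}. The \textit{Bellows Conjecture} states that a flexion cannot change the enclosed volume. It was proved by Sabitov~\cite{Sab96} in~$\E^3$ and by Gaifullin~\cite{Gai14} in all~$\E^n$.

Connelly's \textit{Strong Bellows Conjecture}~\cite{Con79} states that a flexion cannot even change the scissors congruence class. By theorems of Sydler and Jessen \cite{Syd65}, \cite{Jes68}, \cite{Jes72}, in $\E^3$ and~$\E^4$ this class is determined by the volume together with the \textit{Dehn invariant}
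\begin{equation}\label{eq_Dehn}
\Delta(P)=\sum_{\sigma}V_\sigma\otimes\varphi_\sigma\in\R\otimes_{\Z}(\R/\pi\Z).
\end{equation}
In this formula $\sigma$ runs over the $(n-2)$-dimensional faces of~$P$, while $V_\sigma$ and~$\varphi_\sigma$ denote the volume of~$\sigma$ and the dihedral angle at it. Gaifullin and Ignashchenko settled the conjecture in $\E^3$ and~$\E^4$ by means of the following result.

\begin{theorem}[{\cite[Theorem~1.1]{GaIg18}}]\label{thm_main}
Every flexion of a polyhedron in~$\E^n$, $n\ge 3$, preserves the Dehn invariant.
\end{theorem}

They also obtained a non-Euclidean version.

\begin{theorem}[{\cite[Theorem~1.3]{GaIg18}}]\label{thm_conditional}
If all flexions of a polyhedron~$P$ in $\bS^n$ or~$\bL^n$, $n\ge 3$, preserve the generalized oriented volume, then they all preserve the Dehn invariant.
\end{theorem}

The hypothesis of Theorem~\ref{thm_conditional} can fail in the sphere~\cite{Ale97}. For bounded polyhedra in~$\bL^n$, it was proved by Gaifullin~\cite{Gai15} for odd~$n$, and by Li for all~$n$ in the recent preprints~\cite{Li26a}, \cite{Li26b}.

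We know of two earlier proofs of the constancy of the Dehn invariant, and both study the space of polyhedra with prescribed edge lengths. In~\cite{GaIg18} this space is stratified and each stratum is complexified. The angles are continued analytically, their monodromy is controlled by Schl\"afli's formula, and a Liouville-type theorem for affine varieties is applied. Li's argument \cite[Lemma~2.1 and Corollary~5.4]{Li26a} is written for~$\bL^n$, but it carries over to~$\E^n$. It joins two configurations by a semi-algebraic path, cuts the path into Nash arcs, and passes from each arc to a smooth complex projective curve. Schl\"afli's formula, residues and the maximum principle are then used on that curve.

Our purpose is to give a proof of Theorem~\ref{thm_main} that needs no information about this space. We look at one polyhedron at a time and put $z_\sigma=\exp(i\varphi_\sigma)$. There are three steps.
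\begin{itemize}
\item Every derivation~$D$ of the field~$\C$ satisfies $\sum_\sigma V_\sigma\,Dz_\sigma/z_\sigma=0$. This is a computation with unit normals (Lemma~\ref{lem_identity}).
\item Therefore certain monomials in the~$z_\sigma$, which determine~$\Delta(P)$, are algebraic over the field generated by the~$V_\sigma$. This follows by taking a norm (Lemma~\ref{lem_norm}).
\item During a flexion these monomials move continuously in a fixed countable set, so they do not move at all (Proposition~\ref{propos_main}).
\end{itemize}
All three steps are proved in full from textbook field theory and linear algebra. The argument gives slightly more than Theorem~\ref{thm_main}: the faces may change their shapes, provided that the numbers~$V_\sigma$ stay fixed (Theorem~\ref{thm_precise}). For Theorem~\ref{thm_conditional} only the first step has to be changed, which is done in Section~\ref{section_nonEuclid}.

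The ingredients are classical. For $n=3$, the identity in the first step is the relation found by Jessen~\cite{Jes68} in his description of the image of the Dehn invariant; see also~\cite{Dup01}. We prove it by the usual computation behind the Euclidean Schl\"afli formula, cf.~\cite{Reg61}. The second step is a special case of a lemma of Ax and Rosenlicht \cite{Ax71}, \cite{Ros76}, and the norm argument comes from Rosenlicht's work on integration in finite terms. The orders of vanishing that occur in it play the part of the winding numbers of~\cite{GaIg18} and the residues of~\cite{Li26a}. The combinations of angles that we use already appear in \cite[Proposition~3.4]{GaIg18}, \cite[Theorem~3]{Ale18}, and~\cite{Li26a}. Deducing constancy from algebraicity is Sabitov's strategy for the volume. What we add is the observation that Jessen's relation and the Ax--Rosenlicht lemma make this strategy work for the Dehn invariant. We have not found it in the literature.

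\section{Basic definitions and notation}

\subsection{Polyhedra and flexions}
Our setting is that of~\cite{GaIg18}. We realize $\bS^n$ and~$\bL^n$ by the equation $\langle x,x\rangle=1$ in~$\R^{n+1}$, where
$$
\langle x,y\rangle=x_0y_0+\varepsilon(x_1y_1+\cdots+x_ny_n).
$$
For the sphere $\varepsilon=1$. For Lobachevsky space $\varepsilon=-1$, and we require $x_0>0$. In both cases the Riemannian metric is $\varepsilon\langle\cdot\,,\cdot\rangle$. In~$\E^n$ the brackets denote the ordinary scalar product.

Fix an oriented $(n-1)$-dimensional pseudo-manifold~$K$. We call its simplices of dimensions $n-1$ and $n-2$ \textit{facets} and \textit{ridges}, and denote them by $\tau$ and~$\sigma$, respectively. All that we use is that $K$ is a finite union of oriented facets, and that each ridge lies in exactly two facets, which induce opposite orientations on it.

A \textit{polyhedron}~$P$ of type~$K$ assigns a point $\bx_v\in\X^n$ to each vertex~$v$ of~$K$, and to each simplex the geodesic simplex spanned by the corresponding points. As in~\cite{GaIg18}, faces are always assumed to be non-degenerate, so that the dihedral angles make sense. Polyhedra with non-simplicial faces are included by triangulating the faces. The list of coordinates of all the~$\bx_v$ identifies~$P$ with a point of a space~$\R^N$, and this gives a topology on the set of polyhedra. A \textit{flexion} is a continuous path in this set along which all edge lengths are constant. The ridge volumes $V_\sigma=\vol_{n-2}P(\sigma)$ are then constant too.

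\subsection{Dihedral angles}
Let $\bm_\tau$ be the unit normal to~$P(\tau)$ which, followed by a positive frame of~$P(\tau)$, gives a positive frame of~$\X^n$. For $\sigma\subset\tau$, let $\bn_{\sigma,\tau}$ be the inward unit normal to~$P(\sigma)$ within~$P(\tau)$.

Let $\tau_1$ and~$\tau_2$ be the facets at a ridge~$\sigma$, and abbreviate $\bm_j=\bm_{\tau_j}$, $\bn_j=\bn_{\sigma,\tau_j}$. The pairs $(\bn_1,\bm_1)$ and $(\bn_2,\bm_2)$ are orthonormal bases of the plane normal to~$P(\sigma)$. They are oppositely oriented, because $\tau_1$ and~$\tau_2$ induce opposite orientations on~$\sigma$. So there is a unique $\varphi_\sigma\in\R/2\pi\Z$ such that
\begin{equation}\label{eq_angle}
\bn_2=a\,\bn_1-b\,\bm_1,\qquad \bm_2=-b\,\bn_1-a\,\bm_1,\qquad\text{where } a=\cos\varphi_\sigma,\ \ b=\sin\varphi_\sigma.
\end{equation}
This is the \textit{oriented dihedral angle} of~\cite{GaIg18}. It is continuous in~$P$ and does not depend on the order of $\tau_1$ and~$\tau_2$. The Dehn invariant is defined by~\eqref{eq_Dehn} with these angles. We write $z_\sigma=\exp(i\varphi_\sigma)$.

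\subsection{Derivations}
A \textit{derivation} of a field~$E$ is an additive mapping $D\colon E\to E$ such that $D(uv)=u\,Dv+v\,Du$. No continuity is assumed. If $D$ vanishes on a subfield~$k$, it is called a \textit{$k$-derivation}. The mapping $u\mapsto Du/u$ turns products into sums. Every derivation of~$\C$ vanishes on~$\Q(i)$.

In characteristic zero, a derivation of~$E$ extends to any algebraic extension of~$E$, see~\cite[Chapter~VIII, \S5]{Lan02}. If $p$ is the minimal polynomial of an element~$u$ over~$E$, then the equality $p(u)=0$ forces
\begin{equation}\label{eq_extension}
Du=-p^D(u)/p'(u),
\end{equation}
where $p^D$ is obtained by applying~$D$ to the coefficients of~$p$.

\begin{lem}[cf.~\cite{Ax71}, \cite{Ros76}]\label{lem_norm}
Let $k$ be a subfield of~$\C$, and let $c_1,\ldots,c_r\in k$ be linearly independent over~$\Q$. If non-zero complex numbers $u_1,\ldots,u_r$ satisfy
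\begin{equation}\label{eq_relation}
\sum_{j=1}^rc_j\,\frac{Du_j}{u_j}=0
\end{equation}
for every $k$-derivation~$D$ of~$\C$, then they are all algebraic over~$k$.
\end{lem}

\begin{proof}
Suppose that, say, $w=u_1$ is transcendental over~$k$. Include~$w$ in a transcendence basis of~$\C$ over~$k$, and let $L$ be the field generated over~$k$ by the other elements of the basis. Then $\C$ is algebraic over the field of rational functions~$L(w)$, so the derivation $w\,d/dw$ of~$L(w)$ extends to a $k$-derivation~$D$ of~$\C$.

Take a finite Galois extension $F\subset\C$ of~$L(w)$ containing all the~$u_j$, and let $G$ be its Galois group. By~\eqref{eq_extension}, $D$ preserves~$F$ and commutes with~$G$. Applying all elements of~$G$ to~\eqref{eq_relation} and adding the results, we get
$$
\sum_{j=1}^rc_j\,\frac{wR_j'(w)}{R_j(w)}=0,\qquad\text{where } R_j=\prod_{g\in G}g(u_j)\in L(w)\setminus\{0\}.
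$$
This is an identity between rational functions over~$L$. The function $wR_j'/R_j$ has no pole at~$0$, and its value there is the integer $\ord_0R_j$. Hence $\sum_jc_j\ord_0R_j=0$. But $R_1=w^{|G|}$, so $\ord_0R_1\ne0$. This contradicts the independence of the~$c_j$.
\end{proof}

\section{Proof of the main result}

The polyhedra occurring in a flexion form a connected set, so Theorem~\ref{thm_main} is a special case of the next statement.

\begin{theorem}\label{thm_precise}
Let $Z$ be a connected set of polyhedra of type~$K$ in~$\E^n$. If each ridge volume~$V_\sigma$ is constant on~$Z$, then so is the Dehn invariant.
\end{theorem}

\begin{lem}\label{lem_identity}
For every polyhedron in~$\E^n$ and every derivation~$D$ of~$\C$,
\begin{equation}\label{eq_key}
\sum_\sigma V_\sigma\,\frac{Dz_\sigma}{z_\sigma}=0.
\end{equation}
\end{lem}

\begin{proof}
We apply~$D$ to vectors coordinatewise and extend the scalar product bilinearly to~$\C^n$. Fix a ridge~$\sigma$ and use the notation of~\eqref{eq_angle}. Since $\bn_1$ and~$\bm_1$ are orthonormal, the Leibniz rule gives
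$$
\langle D\bn_1,\bn_1\rangle=\langle D\bm_1,\bm_1\rangle=0,\qquad
\langle D\bn_1,\bm_1\rangle=-\langle D\bm_1,\bn_1\rangle.
$$
Therefore
\begin{align*}
\langle D\bm_2,\bn_2\rangle
&=-\bigl\langle (Db)\,\bn_1+(Da)\,\bm_1+b\,D\bn_1+a\,D\bm_1,\ a\,\bn_1-b\,\bm_1\bigr\rangle\\
&=b\,Da-a\,Db-\langle D\bm_1,\bn_1\rangle.
\end{align*}
From $a^2+b^2=1$ we have $a\,Da+b\,Db=0$, and so
$$
i\,\frac{Dz_\sigma}{z_\sigma}=i(a-ib)(Da+i\,Db)=b\,Da-a\,Db
=\langle D\bm_1,\bn_1\rangle+\langle D\bm_2,\bn_2\rangle.
$$
Multiply this by~$V_\sigma$, sum over all ridges, and collect the terms belonging to each facet:
$$
i\sum_\sigma V_\sigma\,\frac{Dz_\sigma}{z_\sigma}
=\sum_\tau\Bigl\langle D\bm_\tau,\ \sum_{\sigma\subset\tau}V_\sigma\,\bn_{\sigma,\tau}\Bigr\rangle.
$$
Every inner sum is zero (Minkowski's identity). Indeed, up to the common factor $(n-1)\vol_{n-1}P(\tau)$, its terms are the gradients of the barycentric coordinates of the simplex~$P(\tau)$, and these coordinates add up to~$1$.
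\end{proof}

The remaining step does not depend on the curvature, so we state it for all three spaces.

\begin{propos}\label{propos_main}
Let $Z$ be a connected set of polyhedra of type~$K$ in~$\X^n$ on which each~$V_\sigma$ is constant, and let $k\subset\C$ be a countable field containing the~$V_\sigma$. If \eqref{eq_key} holds for all $P\in Z$ and all $k$-derivations~$D$ of~$\C$, then $\Delta$ is constant on~$Z$.
\end{propos}

\begin{proof}
The additive subgroup of~$\R$ generated by the~$V_\sigma$ is finitely generated and torsion-free, so it has a basis $c_1,\ldots,c_r$. These numbers lie in~$k$ and are linearly independent over~$\Q$. Write $V_\sigma=\sum_jq_{\sigma j}c_j$ with $q_{\sigma j}\in\Z$, and put
$$
\theta_j=\sum_\sigma q_{\sigma j}\,\varphi_\sigma\in\R/2\pi\Z,\qquad
u_j=\exp(i\theta_j)=\prod_\sigma z_\sigma^{q_{\sigma j}}.
$$
Then $\Delta=\sum_jc_j\otimes\theta_j$, and \eqref{eq_key} turns into~\eqref{eq_relation}. By Lemma~\ref{lem_norm}, the number~$u_j(P)$ is algebraic over~$k$ for every $P\in Z$. Hence the set $u_j(Z)\subset\C$ is at most countable. It is also connected, since $u_j$ is continuous, so it is a single point. Thus all the~$\theta_j$ are constant on~$Z$, and so is~$\Delta$.
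\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_precise}]
By Lemma~\ref{lem_identity}, Proposition~\ref{propos_main} applies with $k$ the field generated over~$\Q$ by the numbers~$V_\sigma$.
\end{proof}

\begin{remark}
We have also obtained a counterpart of Sabitov's theorem. The Dehn invariant of any polyhedron in~$\E^n$, flexible or not, can be written as $\sum_jc_j\otimes\theta_j$, where the~$c_j$ belong to the field generated by the ridge volumes and the numbers $\exp(i\theta_j)$ are algebraic over this field.
\end{remark}

\section{On polyhedra in spheres and Lobachevsky spaces}\label{section_nonEuclid}

Now let $\X^n$ be $\bS^n$ or~$\bL^n$. The \textit{generalized oriented volume}~$\CV(P)$ is the sum of the signed volumes of the cones over the facets of~$P$ from a generic point. In the sphere it is taken modulo~$\vol_n\bS^n$. We use the classical formula of Schl\"afli: in every smooth family of polyhedra of type~$K$,
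\begin{equation}\label{eq_Schlaefli}
\sum_\sigma V_\sigma\,d\varphi_\sigma=\varepsilon(n-1)\,d\CV.
\end{equation}
See~\cite{Mil94} for simplices. The general case follows by summing over the cones, cf.~\cite[Lemma~9.1]{Gai15}.

Let $\Sigma\subset\R^N$ be the set of polyhedra with the same edge lengths as a given one. It is defined by the equations
\begin{equation}\label{eq_Sigma}
\langle\bx_u,\bx_v\rangle=\gamma_{uv}\qquad(u=v\text{ or $[uv]$ is an edge of~$K$})
\end{equation}
with real constants~$\gamma_{uv}$, together with the inequalities $x_{v,0}>0$ in the case of~$\bL^n$. These equations fix the Gram matrix of every face, and so keep the faces non-degenerate.

\begin{theorem}\label{thm_precise2}
Let $Z$ be a connected component or a path component of\/~$\Sigma$. If\/ $\CV$ is constant on~$Z$, then so is~$\Delta$.
\end{theorem}

For path components this is Theorem~\ref{thm_conditional}, and for connected components it is the non-Euclidean part of~\cite[Theorem~3.1]{GaIg18}. (The two kinds of components coincide, but we do not need this.) To apply~\eqref{eq_Schlaefli}, we turn derivations into tangent vectors by the following standard property of generic points.

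\begin{lem}\label{lem_tangent}
Let $k$ be a subfield of~$\R$, and let $x\in\R^N$. There are an open ball $U\subset\R^s$, $s\ge0$, with centre~$\eta$, and a real analytic mapping $\xi\colon U\to\R^N$ with $\xi(\eta)=x$ such that
\begin{enumerate}
\item every polynomial over~$k$ that vanishes at~$x$ vanishes on~$\xi(U)$;
\item $Dx=\sum_{l=1}^s(D\eta_l)\,\partial_l\xi(\eta)$ for every $k$-derivation~$D$ of~$\C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta=(\eta_1,\ldots,\eta_s)$ be a transcendence basis of $k(x_1,\ldots,x_N)$ over~$k$. Each~$x_j$ is a simple root of its minimal polynomial over~$k(\eta)$. Clearing denominators, we get $p_j\in k[y_1,\ldots,y_s,X]$ with $p_j(\eta,x_j)=0$ and $\partial_Xp_j(\eta,x_j)\ne0$. The implicit function theorem gives real analytic functions~$\xi_j$ on a ball~$U$ about~$\eta$ with $\xi_j(\eta)=x_j$ and $p_j(y,\xi_j(y))=0$. Applying~$D$ to the equality $p_j(\eta,x_j)=0$, we obtain~(2):
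$$
Dx_j=-\sum_{l=1}^s\frac{\partial_lp_j(\eta,x_j)}{\partial_Xp_j(\eta,x_j)}\,D\eta_l=\sum_{l=1}^s\partial_l\xi_j(\eta)\,D\eta_l.
$$

To prove~(1), let $f$ be a polynomial over~$k$ with $f(x)=0$. Real analytic functions on~$U$ form an integral domain. In its field of fractions the~$\xi_j$ are algebraic over~$k(y)$, hence so is $h=f\circ\xi$. If $h\not\equiv0$, then its minimal polynomial gives an identity $b_0+b_1h+\cdots+b_dh^d=0$ with all $b_j\in k[y]$ and $b_0\ne0$. Since $h(\eta)=0$, we get $b_0(\eta)=0$, contrary to the algebraic independence of $\eta_1,\ldots,\eta_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_precise2}]
First we check that $z_\sigma$ agrees on~$Z$ with a complex polynomial~$Q_\sigma$ in the coordinates, cf.~\cite[Lemma~9.2]{Gai15}. The vector~$\bn_j$ in~\eqref{eq_angle} is a linear combination of the vertices of~$P(\tau_j)$. The coefficients are determined by the Gram matrix of this face, so they are constant on~$Z$. Let $X_\sigma$ be the list of the $n-1$ vertices of~$P(\sigma)$. By~\eqref{eq_angle},
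$$
\cos\varphi_\sigma=\varepsilon\langle\bn_1,\bn_2\rangle,\qquad
\sin\varphi_\sigma=-\frac{\det(X_\sigma,\bn_1,\bn_2)}{\det(X_\sigma,\bn_1,\bm_1)}\,.
$$
The denominator is continuous, and its square is the absolute value of the Gram determinant of~$X_\sigma$. So it is a non-zero constant on~$Z$, and these formulae give~$Q_\sigma$.

Let $k\subset\R$ be the countable field generated by the~$V_\sigma$, the~$\gamma_{uv}$, and the real and imaginary parts of the coefficients of the~$Q_\sigma$. Apply Lemma~\ref{lem_tangent} to a point $x\in Z$. By~(1), the mapping~$\xi$ satisfies equations~\eqref{eq_Sigma}. In~$\bL^n$, each vertex stays on its sheet of the hyperboloid by continuity. Thus $\xi(U)$ is a path-connected subset of~$\Sigma$ containing~$x$, and so $\xi(U)\subset Z$. By~(2), for every $k$-derivation~$D$ of~$\C$ we have
$$
\frac{Dz_\sigma}{z_\sigma}=\frac{D(Q_\sigma(x))}{Q_\sigma(x)}
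=\sum_{l=1}^s(D\eta_l)\,\frac{\partial_l(Q_\sigma\circ\xi)(\eta)}{Q_\sigma(x)}
=i\sum_{l=1}^s(D\eta_l)\,\partial_l(\varphi_\sigma\circ\xi)(\eta).
$$
Since $\CV\circ\xi$ is constant, \eqref{eq_Schlaefli} gives $\sum_\sigma V_\sigma\,\partial_l(\varphi_\sigma\circ\xi)=0$ for each~$l$. Hence \eqref{eq_key} holds at~$x$, and Proposition~\ref{propos_main} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale97} V. Alexandrov, \textit{An example of a flexible polyhedron with nonconstant volume in the spherical space}, Beitr\"age Algebra Geom. \textbf{38} (1997), 11--18.

\bibitem{Ale18} V. Alexandrov, \textit{A sufficient condition for a polyhedron to be rigid}, arXiv:1812.06439.

\bibitem{Ax71} J. Ax, \textit{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

\bibitem{Bri97} R. Bricard, \textit{M\'emoire sur la th\'eorie de l'octa\`edre articul\'e}, J. Math. Pures Appl. (5) \textbf{3} (1897), 113--148.

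\bibitem{Con77} R. Connelly, \textit{A counterexample to the rigidity conjecture for polyhedra}, Publ. Math. IH\'ES \textbf{47} (1977), 333--338.

\bibitem{Con79} R. Connelly, \textit{The rigidity of polyhedral surfaces}, Math. Mag. \textbf{52} (1979), 275--283.

\bibitem{Dup01} J. L. Dupont, \textit{Scissors congruences, group homology and characteristic classes}, Nankai Tracts in Math., vol.~1, World Scientific, 2001.

\bibitem{Gai14} A. A. Gaifullin, \textit{Generalization of Sabitov's theorem to polyhedra of arbitrary dimensions}, Discrete Comput. Geom. \textbf{52} (2014), 195--220.

\bibitem{Gai15} A. A. Gaifullin, \textit{The analytic continuation of volume and the Bellows conjecture in Lobachevsky spaces}, Sb. Math. \textbf{206} (2015), 1564--1609.

\bibitem{GaIg18} A. A. Gaifullin, L. S. Ignashchenko, \textit{Dehn invariant and scissors congruence of flexible polyhedra}, Trudy Mat. Inst. Steklova \textbf{302} (2018), 143--160. Statement numbers refer to the preprint \textit{Dehn invariant of flexible polyhedra}, arXiv:1710.11247.

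\bibitem{Jes68} B. Jessen, \textit{The algebra of polyhedra and the Dehn--Sydler theorem}, Math. Scand. \textbf{22} (1968), 241--256.

\bibitem{Jes72} B. Jessen, \textit{Zur Algebra der Polytope}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl.~II (1972), 47--53.

\bibitem{Lan02} S. Lang, \textit{Algebra}, revised 3rd ed., Grad. Texts in Math., vol.~211, Springer, 2002.

\bibitem{Li26a} S. Li, \textit{On the volume of flexible polyhedra in even-dimensional hyperbolic space}, arXiv:2612.35531.

\bibitem{Li26b} S. Li, \textit{Volume invariance for flexible hyperbolic polyhedra with finite or ideal vertices}, arXiv:2612.24329.

\bibitem{Mil94} J. Milnor, \textit{The Schl\"afli differential equality}, in: Collected papers, vol.~1, Publish or Perish, 1994, 281--295.

\bibitem{Reg61} T. Regge, \textit{General relativity without coordinates}, Nuovo Cimento \textbf{19} (1961), 558--571.

\bibitem{Ros76} M. Rosenlicht, \textit{On Liouville's theory of elementary functions}, Pacific J. Math. \textbf{65} (1976), 485--492.

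\bibitem{Sab96} I. Kh. Sabitov, \textit{The volume of a polyhedron as a function of its metric}, Fundam. Prikl. Mat. \textbf{2} (1996), 1235--1246.

\bibitem{Syd65} J.-P. Sydler, \textit{Conditions n\'ecessaires et suffisantes pour l'\'equivalence des poly\`edres de l'espace euclidien \`a trois dimensions}, Comment. Math. Helv. \textbf{40} (1965), 43--80.

\end{thebibliography}

\end{document}
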